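# A short proof of the existence of radial spots and gaps in a dryland ecosystem model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrnes, Carter, Doelman and Liu used geometric singular perturbation theory to construct large-amplitude radial spots and gaps in a modified Klausmeier model. We prove both of their existence theorems by one elementary argument, under the same hypotheses and with the same error bounds. The tools are the scalar maximum principle, integration by parts and Schauder's fixed point theorem.

## 1. The result

We study radial solutions of

$$\Delta u+a-u-uv^2=0,\qquad \delta^2\Delta v-mv+uv^2(1-bv)=0\qquad\text{in }\mathbb R^2. \tag{1}$$

Here $\delta>0$ is small, and $a,b,m>0$ satisfy

$$\max\Big\{\frac{9b}2,\ 4b+\frac1b\Big\}<\frac am<\frac{9b}2+\frac2b. \tag{2}$$

The bare state is $(a,0)$. The vegetated state is $(U_2,V_2)$, where $V_2$ is the larger root of $(1+ab/m)v^2-(a/m)v+1$ and $U_2=a/(1+V_2^2)$. For $u\ge 4bm$ put

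$$V(u)=\frac{1+\sqrt{1-4bm/u}}{2b},\qquad w(u)=uV(u)^2=\frac{u-2bm+\sqrt{u^2-4bmu}}{2b^2},$$

and set

$$u_f=\frac{9bm}2,\qquad D=\int_{U_2}^{u_f}w(u)\,du-\frac12(a-U_2)^2,\qquad \sigma(s)=\frac1{1+e^{-s}}.$$

**Theorem.** *Assume (2) and $D\neq0$, and let $\kappa=\operatorname{sign}D$. There are $r_I>0$, $\nu>0$ and a $C^1$ function $U:[0,\infty)\to[U_2,a]$, depending only on $a,b,m$, with the following property. For every sufficiently small $\delta>0$, system (1) has a smooth, bounded, nonnegative radial solution such that, for some $\rho=r_I+O(\delta)$ and uniformly in $r\ge0$,*

$$u(r)=U(r)+O(\delta),\qquad v(r)=V(U(r))\,\sigma\Big(\kappa\sqrt m\,\frac{\rho^2-r^2}{2\rho\delta}\Big)+O(\delta). \tag{3}$$

*Moreover:*

1. *(Single interface.) For each fixed $\ell\in(0,V_2)$ and small $\delta$, the equation $v(r)=\ell$ has exactly one solution, and it equals $r_I+O(\delta)$.*
2. *(Spots.) If $D>0$, then $v(0)=V_c+O(\delta)$ with $V_c=V(U(0))>0$, and $(u,v)\to(a,0)$ as $r\to\infty$.*
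3. *(Gaps.) If $D<0$, then $v(0)=O(e^{-\nu/\delta})$, and $(u,v)\to(U_2,V_2)$ as $r\to\infty$.*

### Previous work

The existence of these spots and gaps is Theorems 1.1 and 1.2 of Byrnes, Carter, Doelman and Liu [1]. Theirs is the only proof I know. Following van Heijster and Sandstede [2], they intersect two three-dimensional invariant manifolds in a five-dimensional phase space. This requires Fenichel theory, a Melnikov transversality argument, a blow-up at $r=0$, an intermediate slow–fast scaling and the exchange lemma. For gaps they outline the necessary changes.

Radial layers for related systems on a ball were constructed by del Pino [3], Sakamoto and Suzuki [4], and He, Liu and Ye [5]. The last two papers use Lyapunov–Schmidt reduction.

### What is new

The contribution is the proof. We prescribe $u=\beta$ and $v=V(\beta)/2$ on a circle $r=\rho$, and allow $u'$ and $v'$ to jump there. An explicit barrier then controls $v$ on each side of the circle. Up to small errors, the jump of $v'$ has the sign of $\beta-u_f$, and the jump of $u'$ changes sign at $\rho=r_I$. A fixed point argument selects $(\rho,\beta)$ so that both jumps vanish.

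The proof uses no invariant manifolds, spectral estimates or higher-order expansions. The origin needs no separate analysis, and spots and gaps are constructed together. No result of [1] is assumed. Beyond calculus, we use basic properties of the Bessel functions $I_0,K_0$, and Schauder's theorem: a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point.

Several ideas are borrowed. Matching derivatives at an unknown interface goes back to Fife [6]. Truncating between barriers is standard [7], and building barriers from a layer profile is familiar from Nefedov's work [8]. Step 4 below is the usual Poincaré–Miranda device. The limit problem of Section 3 and the monotonicity of its two slopes appear in [1]. Here that monotonicity comes from a Pohozaev identity.

## 2. Two standard lemmas

All functions are radial, so $\Delta y=(ry')'/r$. Given $\rho>0$, the two *sides* are the inside $r\le\rho$ and the outside $r\ge\rho$. Functions on a side are understood to be bounded, and $C^2$ as functions on that part of the plane. We write $[y']=y'(\rho+)-y'(\rho-)$.

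Recall that $I_0$ and $K_0$ are positive solutions of $\Delta y=y$ with $I_0'K_0-I_0K_0'=1/r$. The function $I_0$ is regular at $0$ with $I_0(0)=1$ and $I_0(r)\sim e^r/\sqrt{2\pi r}$. The function $K_0$ decays exponentially. For $r>0$ we have $K_0'<0<I_0'$.

**Lemma 1.** *Let $y$ be a function on one side, and let $\gamma>0$.*

*(a) If $y(\rho)\le0$, and $\Delta y\ge\gamma^2y$ wherever $y>0$, then $y\le0$.*

*(b) If $\Delta y=qy+h$ with $q(r)\ge\gamma^2$, then*
$$|y|\le\gamma^{-2}\sup|h|+|y(\rho)|E,$$
*where $E=I_0(\gamma r)/I_0(\gamma\rho)$ inside and $E=e^{-\gamma(r-\rho)}$ outside. On the outside, also $\limsup_{r\to\infty}|y|\le\gamma^{-2}\limsup_{r\to\infty}|h|$.*

*(c) Inside, $|y'(r)|\le\int_0^r|\Delta y|$. Outside,*
$$|y'(r)|\le\Big(1+\frac1\rho\Big)\Big(2\sup_{[r,r+1]}|y|+\int_r^{r+1}|\Delta y|\Big).$$

*Proof.* (a) Let $\eta>0$. If $y-\eta I_0(\gamma r)$ were positive somewhere, it would have a positive interior maximum. Its Laplacian there would be positive, which is impossible. Let $\eta\to0$.

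(b) Since $\Delta E\le\gamma^2E$, part (a) applies to $\pm y-\gamma^{-2}\sup|h|-|y(\rho)|E$. For the last claim, replace $\rho$ by arbitrarily large radii.

(c) Integrate $(ry')'=r\Delta y$. Inside, start at $0$. Outside, start at a point of $[r,r+1]$ where $y'=y(r+1)-y(r)$. ∎

**Lemma 2.** *Let $\Lambda$ be a compact rectangle or a point. Let*
$$\rho:\Lambda\to(0,\infty),\quad B:\Lambda\to\mathbb R^n,\quad T:\Lambda\times\mathbb R^n\to\Lambda,\quad H:[0,\infty)\times\mathbb R^n\times\Lambda\to\mathbb R^n$$
*be continuous, with $H$ bounded. Then there are $\lambda\in\Lambda$ and a function $y$ such that*
$$\Delta y-y=H(r,y,\lambda)\ \text{ on both sides of }\rho(\lambda),\qquad y(\rho(\lambda))=B(\lambda),\qquad \lambda=T(\lambda,[y']).$$

*Proof.* Let $\Gamma(r,\tau)=I_0(\min(r,\tau))K_0(\max(r,\tau))$ be the radial Green function of $1-\Delta$. It satisfies $\int_0^\infty\Gamma(r,\tau)\tau\,d\tau=1$. Given $\lambda$ and a continuous $y$, put

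$$z(r)=-\int_0^\infty\Gamma(r,\tau)H(\tau,y(\tau),\lambda)\,\tau\,d\tau,\qquad S=z+(B-z(\rho))\frac{\Gamma(\cdot,\rho)}{\Gamma(\rho,\rho)}.$$

Then $\Delta S-S=H(r,y,\lambda)$ on both sides, $S(\rho)=B$, and $[S']=(z(\rho)-B)/(\rho\Gamma(\rho,\rho))$. By these formulas and Lemma 1(c), $|S|,|S'|\le N$ for some $N$ independent of $(y,\lambda)$.

Let $X$ be the set of $N$-Lipschitz functions bounded by $N$. It is convex, and compact in the norm $\sup e^{-r}|y(r)|$ by Arzelà–Ascoli. Convergence in $X$ is equivalent to pointwise convergence. By dominated convergence, $(y,\lambda)\mapsto(S,T(\lambda,[S']))$ is a continuous self-map of $X\times\Lambda$. Apply Schauder's theorem. ∎

## 3. The limit problem

On $(4bm,\infty)$, the functions $V$ and $w$ are smooth with positive derivatives, and

$$uV=m+bw,\qquad w(4bm)=m/b,\qquad w(u_f)=2m/b. \tag{4}$$

Thus (2) says that $u_f<a$ and that $u-a+w(u)$ has a zero in $(4bm,u_f)$. At this zero, $(u,V(u))$ is a constant solution of (1) with $V(u)>1/(2b)$. It equals $(U_2,V_2)$, because by (2) the quadratic defining $V_2$ is negative at $1/(2b)$.

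Fix a compact interval $J\subset(4bm,\infty)$ whose interior contains $[U_2,a]$. Let $\hat u$ be the point of $J$ nearest to $u$. From now on $V(u)$ and $w(u)$ mean $V(\hat u)$ and $w(\hat u)$. The letters $c,C$ denote positive constants depending only on $a,b,m$.

If $\kappa=1$, call the inside *vegetated* and the outside *bare*. If $\kappa=-1$, reverse the names. Define

$$g(u)=u-a\ \text{ on the bare side},\qquad g(u)=u-a+w(u)\ \text{ on the vegetated side}.$$

On each side, the difference quotients of $g$ lie in $[1,C]$. Let $u_*$ be the zero of $g$, namely $a$ or $U_2$, and let $G(u)=\int_{u_*}^ug$. Direct integration shows that the vegetated value of $G(u_f)$ minus the bare value equals $D$. So for spots and gaps alike,

$$G_{\rm in}(u_f)>G_{\rm out}(u_f)>0. \tag{5}$$

**Lemma 3.** *For each $\rho>0$ there is a unique $U_\rho$ with $\Delta U_\rho=g(U_\rho)$ on both sides and $U_\rho(\rho)=u_f$. Its values lie in $[U_2,a]$. There is $r_I>0$ such that, for $\rho\in\mathcal I:=[r_I/2,2r_I]$,*

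$$\kappa[U_\rho']=-A(\rho)(\rho-r_I)\ \text{ with }A(\rho)\ge c,\qquad \sup|U_\rho-U_{r_I}|\le C|\rho-r_I|. \tag{6}$$

*Proof.* Lemma 2, applied to each $g$ with $\Lambda$ a point, gives existence. Lemma 1(b) gives uniqueness. By Lemma 1(a,b), on each side $U_\rho$ lies between $u_*$ and $u_f$, and $|U_\rho-u_*|\le CE$ with $\gamma=1$. Hence the slopes $p_\pm(\rho)=\kappa U_\rho'(\rho\pm)$ are nonnegative. By Lemma 1(c), $U_\rho'$ decays exponentially.

*Dependence on $\rho$.* The function $W_\rho(r)=U_\rho(\rho r)$ solves $\Delta W_\rho=\rho^2g(W_\rho)$ on both sides of $r=1$. Lemma 1(b) gives

$$\sup|W_\rho-W_{\tilde\rho}|\le C|1-\tilde\rho^2/\rho^2|. \tag{7}$$

The distance $d_\rho=|W_\rho-u_*|$ solves $\Delta d_\rho=\rho^2|g(W_\rho)|$. If $\tilde\rho>\rho$, then $\Delta(d_{\tilde\rho}-d_\rho)\ge\rho^2(d_{\tilde\rho}-d_\rho)$ wherever $d_{\tilde\rho}>d_\rho$. So $d_{\tilde\rho}\le d_\rho$ by Lemma 1(a). Thus $G(W_\rho(r))$ is nonincreasing in $\rho$. By the bound $CE$, it decays exponentially in $r$, and for $r\ne1$ it tends to $0$ as $\rho\to\infty$.

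*The slopes match.* Integrating the Pohozaev identity
$$\big(r^2\big(\tfrac12U_\rho'^2-G(U_\rho)\big)\big)'=-2rG(U_\rho)$$
over each side gives

$$\tfrac12p_-^2=G_{\rm in}(u_f)-2\int_0^1G_{\rm in}(W_\rho)\,r\,dr,\qquad \tfrac12p_+^2=G_{\rm out}(u_f)+2\int_1^\infty G_{\rm out}(W_\rho)\,r\,dr.$$

Therefore $p_-$ is nondecreasing and $p_+$ is nonincreasing. Both are continuous, by (7) and dominated convergence. As $\rho\to\infty$ the integrals tend to $0$, so (5) gives $p_->p_+$ for large $\rho$. For small $\rho$, Lemma 1(c) gives $p_-\le C\rho<\sqrt{2G_{\rm out}(u_f)}\le p_+$. Hence $\kappa[U_\rho']=p_+-p_-$ vanishes at some $r_I>0$.

*The crossing is strict.* On the bare side, $U_\rho-a$ is a multiple of $Z=I_0$ or $Z=K_0$. So one of $p_\pm$ is a nonzero constant multiple of $P(\rho)=Z'(\rho)/Z(\rho)$, and $P$ is monotone. It satisfies $P'=1-P^2-P/\rho$. At a zero of $P'$ we would have $P''=P/\rho^2\ne0$, contradicting monotonicity.

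Thus $p_+-p_-$ is the sum of a nonincreasing function and a smooth function with negative derivative. This proves the first part of (6). The second follows from (7) and the boundedness of $rU_{r_I}'(r)$. ∎

Set $U=U_{r_I}$. By (6), it is $C^1$.

## 4. Proof of the theorem

### Setup

Put $\varepsilon=\delta/\sqrt m$. The second equation of (1) becomes $\varepsilon^2\Delta v+f(u,v)=0$, where $f(u,v)=-v+uv^2(1-bv)/m$. By (4), for $u\in J$,

$$f(u,V(u)z)=V(u)\,z(1-z)\big(2z-1+k(u)z\big),\qquad k(u):=\frac{b\,w(u)}m-2. \tag{8}$$

Here $k(u_f)=0$, and on $J$ we have $k'\ge c$ and $1+k\ge c$.

For $\rho\in\mathcal I$ and $\beta\in\mathcal B:=[u_f-\sqrt\varepsilon,u_f+\sqrt\varepsilon]$, define

$$s=\kappa\frac{\rho^2-r^2}{2\rho\varepsilon},\qquad t=e^{-|s|/2},\qquad \Psi=t-t^2+\varepsilon,\qquad \theta=\varepsilon+|\beta-u_f|\le2\sqrt\varepsilon.$$

The layer variable $s$ is smooth at the origin and positive on the vegetated side. Write dots for $d/ds$. For a function $Y(s)$,

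$$\varepsilon^2\Delta Y=\ddot Y-\frac{2\kappa\varepsilon}\rho(s\ddot Y+\dot Y),\qquad |r-\rho|\le2\varepsilon|s|,\qquad r\,dr=\rho\varepsilon\,|ds|. \tag{9}$$

The profile $\sigma=\sigma(s)$ satisfies

$$\dot\sigma=\sigma(1-\sigma)=\frac{t^2}{(1+t^2)^2},\qquad \ddot\sigma=(1-2\sigma)\dot\sigma,\qquad \frac{d^2\dot\sigma}{ds^2}=(1-6\dot\sigma)\dot\sigma. \tag{10}$$

Our barriers are
$$v^\pm=V(u)\sigma\pm M\theta\Psi.$$
The constant $M=M(a,b,m)>0$ will be fixed in Step 2. We take $\varepsilon$ so small that $M\theta\le1$. Until $M$ is fixed, all constants are independent of it.

Let $\hat v$ be the point of $[v^-,v^+]$ nearest to $v$, and let $\Pi$ denote nearest-point projection onto an interval. Lemma 2, with $\Lambda=\mathcal I\times\mathcal B$, gives a solution $(u,v,\rho,\beta)$ of the truncated problem

$$\Delta u-u=-a+\hat u\hat v^2,\qquad \Delta v-v=-\hat v-\varepsilon^{-2}f(\hat u,\hat v)\qquad\text{on both sides}, \tag{11}$$

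$$u(\rho)=\beta,\qquad v(\rho)=V(\beta)/2, \tag{12}$$

$$\rho=\Pi_{\mathcal I}\big(\rho+\kappa[u']\big),\qquad \beta=\Pi_{\mathcal B}\big(\beta-[v']\big). \tag{13}$$

We show that, for small $\varepsilon$, both truncations are inactive and both jumps vanish.

### Step 1. Control of $u$

Since $\hat v=V(u)\sigma+O(t+\varepsilon)$ and $|\sigma-\mathbf 1_{s>0}|\le t$, we have $\Delta u=g(u)+O(t+\varepsilon)$ on each side. Thus $y=u-U_\rho$ satisfies

$$\Delta y=qy+O(t+\varepsilon),\qquad 1\le q\le C,\qquad |y(\rho)|\le\theta.$$

By (9), $\varepsilon^2\Delta t=t/4+O(\varepsilon)$. Consider $z=\pm y+C_1\varepsilon^2t-C_2\theta$, choosing first $C_1$ large and then $C_2$ large. Then $z(\rho)\le0$. Wherever $z>0$ we have $\pm y>0$, and so

$$\Delta z\ge\pm y-C(t+\varepsilon)+C_1(t/4-C\varepsilon)\ge z.$$

Lemma 1(a) gives $z\le0$, so $y=O(\theta)$ and $\Delta y=O(\theta+t)$. By (9), $\int_0^\infty t\,dr=O(\varepsilon)$. With Lemma 1(c) we obtain

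$$u=U_\rho+O(\theta),\qquad [u']=[U_\rho']+O(\theta). \tag{14}$$

In particular $u$ lies in the interior of $J$, so $\hat u=u$. Also $\Delta u=O(1)$, and $u'=O(1)$ by Lemma 1(c). Abbreviating $V=V(u(r))$ and $k=k(u(r))$, we get

$$V_r=O(1),\qquad \Delta V=O(1),\qquad k=k(\beta)+O(\varepsilon|s|),\qquad k(\beta)=O(\theta). \tag{15}$$

### Step 2. Control of $v$

By (9) and (15), $\varepsilon^2\Delta(V\sigma)=V\ddot\sigma+O\big(\varepsilon(1+|s|)t^2+\varepsilon^2\big)$. By (8) and (10), $f(u,V\sigma)=-V\ddot\sigma+kV\sigma\dot\sigma$. Since $|s|t$ is bounded, the residual of $V\sigma$ is

$$R:=\varepsilon^2\Delta(V\sigma)+f(u,V\sigma)=k(\beta)V\sigma\dot\sigma+O\big(\varepsilon(t+\varepsilon)\big)=O\big(\theta(t+\varepsilon)\big). \tag{16}$$

Differentiating (8) in $z$ gives

$$Q:=f_v(u,V\sigma)=6\dot\sigma-1+k(3\dot\sigma-\sigma). \tag{17}$$

Since $\ddot\Psi=t/4-t^2$ on each side, (9), (15) and (17) give

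$$(\varepsilon^2\Delta+Q)\Psi=-\tfrac34t+6\dot\sigma\,t(1-t)-\varepsilon(1+k\sigma)+O\big((\theta+\varepsilon|s|)t\big).$$

We bound the last three terms.

- Since $t(1-t)\le\frac14$ and $\dot\sigma\le t^2/(1+2t^2)\le t/\sqrt8$, we have $6\dot\sigma\,t(1-t)\le0.55\,t$.
- We have $1+k\sigma\ge\min(1,1+k)\ge c$.
- The error is $O(\sqrt\varepsilon\,(t+\varepsilon))$, because $\varepsilon|s|\le\sqrt\varepsilon\,(1+\varepsilon s^2)$ and $s^2t$ is bounded.

So for small $\varepsilon$,

$$(\varepsilon^2\Delta+Q)\Psi\le-c\,(t+\varepsilon).$$

By Taylor's formula and (16),

$$\pm\big(\varepsilon^2\Delta v^\pm+f(u,v^\pm)\big)\le\theta(t+\varepsilon)\big(C-cM+CM^2\theta\big).$$

Fix $M=(C+1)/c$. The right side is then negative for small $\varepsilon$.

Wherever $v>v^+$ we have $\hat v=v^+$, so (11) gives $\Delta(v-v^+)\ge v-v^+$. By (12), $v(\rho)\le v^+(\rho)$. Lemma 1(a) yields $v\le v^+$ on both sides. In the same way $v\ge v^-$. Hence $\hat v=v$, the pair $(u,v)$ solves (1) on both sides, and

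$$\phi:=v-V\sigma=O\big(\theta(t+\varepsilon)\big),\qquad \phi(\rho)=0. \tag{18}$$

### Step 3. The jump of $v'$

The equation for $v$ reads $\varepsilon^2\Delta\phi+Q\phi=-R+O(\phi^2)$. By (15) and (18), both $\phi^2$ and $k\phi$ are $O(\theta^2)=O(\varepsilon)$. Put $L=\varepsilon^2\Delta+6\dot\sigma-1$. Then

$$L\phi=-k(\beta)V\sigma\dot\sigma+O(\varepsilon),\qquad L\dot\sigma=O(\varepsilon t). \tag{19}$$

The first estimate follows from (16) and (17), and the second from (9) and (10).

Apply Green's identity on each side. There is no term at infinity, because $\phi$ and $\phi'$ are bounded while $\dot\sigma$ and its derivative decay rapidly. Since $\dot\sigma=\frac14$ and $\phi=0$ at $r=\rho$,

$$\int_0^\infty(\dot\sigma\,L\phi-\phi\,L\dot\sigma)\,r\,dr=-\tfrac14\varepsilon^2\rho\,[\phi'].$$

Inserting (19) and $r\,dr=\rho\varepsilon\,|ds|$ gives

$$\varepsilon[\phi']=4k(\beta)\int V\sigma\dot\sigma^2\,ds+O(\varepsilon).$$

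The integral is over the range of $s$, which contains $[-1,1]$, so it is at least $c$. Also $[v']-[\phi']=\frac12[V_r]=O(1)$. Since $k(u_f)=0$ and $k'\ge c$,

$$\varepsilon[v']=A_1(\beta-u_f)+O(\varepsilon)\qquad\text{with }A_1\ge c. \tag{20}$$

### Step 4. Both jumps vanish

Suppose $\beta=u_f\pm\sqrt\varepsilon$. Then $\pm[v']>0$ by (20), so $\Pi_{\mathcal B}(\beta-[v'])\ne\beta$, contradicting (13). Hence $\beta$ is interior to $\mathcal B$, and (13) forces $[v']=0$. Now (20) gives $\beta=u_f+O(\varepsilon)$, that is, $\theta=O(\varepsilon)$.

By (14) and (6),

$$\kappa[u']=-A(\rho)(\rho-r_I)+O(\varepsilon).$$

The same argument shows that $\rho$ is interior to $\mathcal I$, that $[u']=0$, and that $\rho=r_I+O(\varepsilon)$.

So $(u,v)$ is $C^1$ across $r=\rho$, and is therefore a smooth solution of (1) in the whole plane. The estimates (3) follow from (6), (14) and (18).

### Step 5. The remaining assertions

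*Signs.* We have $u\in J$, so $u>0$. Wherever $v<0$, we have $\varepsilon^2\Delta(-v)=f(u,v)\ge-v$. Lemma 1(a) gives $v\ge0$.

*Single interface.* Fix $\ell\in(0,V_2)$. In this paragraph constants may depend on $\ell$. Since $V(U)\ge V_2$, (3) provides $s_0\ge1$, independent of small $\varepsilon$, such that $v<\ell$ for $s\le-s_0$ and $v>\ell$ for $s\ge s_0$.

The set $|s|\le s_0$ is an $r$-interval around $\rho$ of length comparable to $\varepsilon$. On it, $\phi=O(\varepsilon)$ and $(r\phi')'=O(1/\varepsilon)$ by (18) and (19). The mean value theorem gives $\phi'=O(1)$ at one point of this interval, and hence throughout it. So

$$v'=-\frac{\kappa r}{\rho\varepsilon}V\dot\sigma+O(1)$$

does not vanish there. This proves assertion 1.

For assertions 2 and 3 we work on the regions $r\le r_I/2$ and $r\ge2r_I$. There $\sigma=\mathbf 1_{s>0}+O(\varepsilon)$. We apply Lemma 1 with these radii in place of $\rho$.

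*The bare region.* Here $v=O(\varepsilon)$, so $\varepsilon^2\Delta v=qv$ with $q=1-uv(1-bv)/m\ge\frac14$. Apply Lemma 1(b) with $\gamma=1/(2\varepsilon)$. For a gap it gives
$$v(0)\le \frac{C}{I_0(r_I/(4\varepsilon))}=O(e^{-\nu/\delta})$$
for some $\nu=\nu(a,b,m)>0$. For a spot it gives $v\to0$ as $r\to\infty$. Then $\Delta(u-a)=(u-a)+uv^2$ and Lemma 1(b) give $u\to a$.

*The vegetated region.* For a spot, (3) gives $v(0)=V(U(0))+O(\delta)$. This completes assertion 2.

For a gap, put $z=v-V$, which is $O(\varepsilon)$ for $r\ge2r_I$. By (8), $f(u,V)=0$ and $f_v(u,V)=-(1+k)\le-c$. Hence

$$\Delta u=g(u)+O(|z|),\qquad \varepsilon^2\Delta z=qz-\varepsilon^2\Delta V\quad\text{with }q\ge c/2.$$

Let $\mu=\limsup_{r\to\infty}|z|$. By the first equation and Lemma 1(b,c), the upper limits of $|u-U_2|$, $|\Delta u|$ and $|u'|$ are at most $C\mu$. By the chain rule and $u'=O(1)$, the same holds for $|\Delta V|$. The second equation and Lemma 1(b) now give $\mu\le C\varepsilon^2\mu$. So $\mu=0$, and $(u,v)\to(U_2,V_2)$. This completes assertion 3 and the proof. ∎

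**Remark (the explicit form of the hypothesis).** Put $\omega=a-U_2=w(U_2)$. By (4), $u=(m+bw)^2/w$, so $w\,du=(b^2w-m^2/w)\,dw$. Integrating from $w=\omega$ to $w=2m/b$ gives

$$\frac D{m^2}=2-\log2+\log\frac{b\omega}m-\frac{(1+b^2)\omega^2}{2m^2}.$$

Since $U_2\omega=(m+b\omega)^2$, this equals

$$\frac32-\log2+\frac{U_2\omega}{2m^2}+\log\frac{b\omega}m-\frac{b\omega}m-\frac{(2b^2+1)\omega^2}{2m^2}.$$

So $D>0$ and $D<0$ are also exactly the explicit spot and gap conditions stated in [1].
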